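\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\PA{{\widehat A}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\begin{document}
\title[Albanese images in geometric genus one]{A short proof of the Chen--Jiang--Tian theorem on irregular varieties with geometric genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Jiang and Tian showed that the Albanese image of a compact K\"ahler manifold of geometric genus one has at least half the dimension of the Albanese torus, and that it maps onto an ample divisor in an abelian variety unless it is the whole torus. We give a short proof, based on the Green--Lazarsfeld derivative complex and on Koll\'ar's vanishing theorem. It needs neither Hodge modules nor derived categories. As applications we recover their theorems on theta divisors and on fibrations over curves of genus two.
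\end{abstract}
\maketitle

\section{Introduction}

The Albanese morphism $a_X\colon X\to A_X$ of a smooth projective variety of Kodaira dimension zero is surjective, by a theorem of Kawamata \cite{Ka}. Ein and Lazarsfeld \cite{EL} found a very short proof, which applies to every compact K\"ahler manifold with $p_g(X)=P_2(X)=1$.

Surjectivity can fail under the single hypothesis $p_g(X)=1$. This note extends the argument of Ein and Lazarsfeld to prove the following theorem of Chen, Jiang and Tian.

\begin{theo}[{\cite[Theorem 1.1]{CJT}}]\label{main}
The following hold for every compact K\"ahler manifold $X$ of geometric genus one:
\begin{itemize}
\item[(1)] $2\dim a_X(X)\geq \dim A_X$;
\item[(2)] $a_X(X)\neq A_X$ exactly when $X$ admits a surjective morphism onto an ample divisor $D$ in some abelian variety $B$.
\end{itemize}
\end{theo}

In (2) it is understood that $\dim B\geq 2$, since every $X$ maps onto a point of an elliptic curve. One direction is then immediate. If $a_X$ is surjective, the image of any morphism $X\to B$ is a translate of a subtorus. It has trivial normal bundle, so it is not an ample divisor of positive dimension.

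The proof in \cite{CJT} develops ideas of Hacon--Pardini \cite{HP} and Pareschi \cite{P}. After Ueno's reduction to a subvariety of general type, it studies the higher cohomological support loci of a direct image of $\omega_X$. It uses generic vanishing for higher direct images, obtained from Hodge modules in \cite{PPS}, together with Saito's decomposition theorem, the existence of torsion points on support loci, M-regularity and the Fourier--Mukai equivalence. Theorem \ref{main} is then derived from a finer structure theorem involving several components of these loci.

We use none of these tools, and we bypass the structure theorem. For a morphism $f\colon X\to A$ to a torus, we look only at the function $P\mapsto h^0(\omega_X\otimes f^*P)$ on $\Pic^0(A)$. At a suitable point where it jumps, wedge product with one-forms defines a morphism on a projective space. Such a morphism is constant or finite. This gives a quotient of $A$ in which the codimension of the image of $X$ drops by at most one (Lemma \ref{jump}). If the function does not jump and $f(X)$ generates $A$, a Hilbert polynomial shows that $f$ is surjective. The theorem follows by induction.

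The new step is the proof of Lemma \ref{jump}. The induction through quotient tori, with its division into two cases, comes from \cite[Proposition 3.4]{HP}. Testing canonical forms against a one-form that vanishes at a given point is the idea of \cite[Proposition 2.2]{EL}. The derivative complex is spread over a projective space in \cite{EL}, \cite{HP} and \cite{LP}. The computation of the Hilbert polynomial follows Hacon \cite{H}.

Theorem \ref{main} is proved in Section \ref{sec-main}. The last two sections are not needed for it. They show that the same lemmas also give the two companion theorems of \cite{CJT}.

\begin{theo}[{\cite[Theorem 1.2]{CJT}}]\label{theta}
For $X$ as in Theorem \ref{main}, suppose that the torus $A_X$ is simple and that $D=a_X(X)$ is a proper subset. Then $D$ is an ample divisor. When $D$ is smooth in codimension one, it is a theta divisor and $X\to D$ has connected fibers.
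\end{theo}

\begin{theo}[{\cite[Theorem 1.3]{CJT}}]\label{curve}
A manifold $X$ as in Theorem \ref{main} has a fibration onto a curve of genus $2$ exactly when $a_X^*\colon H^2(A_X,\mathbb Q)\to H^2(X,\mathbb Q)$ has a nonzero kernel.
\end{theo}

\section{Notations and preliminaries}

\subsection{Morphisms to complex tori}
Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, and $f\colon X\to A$ is a morphism to a complex torus of dimension $g$. We call $f$ \emph{generating} if $f(X)$ lies in no translate of a proper subtorus. The Albanese morphism is generating. For a quotient $\pi\colon A\to B$ by a subtorus, we put
$$s(B)=\dim B-\dim \pi(f(X)).$$
If $f$ is generating, so is $\pi\circ f$.

Let $\PA=\Pic^0(A)$, let $\cP$ be the normalized Poincar\'e bundle on $A\times\PA$, and let $\cP_X$ be its pull-back to $X\times \PA$. The projections of either product are $p_1$ and $p_2$. We identify $A$ with $\Pic^0(\PA)$ through $a\mapsto \cP_a=\cP|_{\{a\}\times\PA}$. We need two classical facts.

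\begin{itemize}
\item[(T1)] If a line bundle $M$ on a complex torus $T$ has a nonzero section, there is a subtorus $K$, depending only on $c_1(M)$, such that $M$ and its sections are pulled back from an ample line bundle on $T/K$ \cite[Chapter 3]{BL}.
\item[(T2)] If $M$ is ample on $\PA$ and $\phi_M\colon\PA\to A$ is the associated isogeny, then
$$\phi_M^*\,p_{1*}(\cP\otimes p_2^*M)\simeq H^0(\PA,M)\otimes M^{-1}.$$
This is \cite[Proposition 3.11]{M}, a consequence of the see-saw principle.
\end{itemize}

\subsection{Twisted canonical bundles}
Put $V=H^0(A,\Omega^1_A)$. Its conjugate $\overline V=H^1(A,\cO_A)$ is the Lie algebra of $\PA$, with exponential map $\exp\colon \overline V\to\PA$. For $P\in\PA$ and $\alpha\in V$, set
$$h(P)=h^0(X,\omega_X\otimes f^*P),$$
and denote wedge product with $f^*\alpha$ by
$$\lambda_\alpha\colon H^0(X,\Omega_X^{n-1}\otimes f^*P)\longrightarrow H^0(X,\omega_X\otimes f^*P).$$
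By semicontinuity, the sets $\{h\geq k\}$ are closed analytic subsets of $\PA$.

\begin{theo}[Green--Lazarsfeld]\label{GL}
Fix $P\in\PA$. For all $\alpha$ in a neighborhood of $0\in V$,
$$h(P\otimes\exp\bar\alpha)=\dim\coker\lambda_\alpha .$$
\end{theo}

This is the top-degree case of \cite[Theorem 3.2]{GL}. Indeed, since top direct images commute with base change, that theorem identifies $H^n(X,f^*(P\otimes\exp\bar\alpha)^{-1})$ with the cokernel of $\cup f^*\bar\alpha\colon H^{n-1}(X,f^*P^{-1})\to H^n(X,f^*P^{-1})$. Serre duality and Hodge conjugation give the form above; see \cite[(1.3), (1.4)]{EL}.

\begin{theo}[Koll\'ar's vanishing theorem]\label{Kollar}
Let $u\colon X\to Y$ be a morphism to a projective variety, and let $M$ be ample on $Y$. Then $H^i(Y,u_*\omega_X\otimes M)=0$ for $i>0$.
\end{theo}

For projective $X$ this is \cite[Theorem 2.1]{Ko}. The K\"ahler case follows from Enoki's injectivity theorem; see \cite[Theorem D]{FM}.

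\section{Twisted canonical forms when $p_g(X)=1$}\label{sec-main}

This section contains the proof of Theorem \ref{main}. From now on $p_g(X)=1$, so that $h(\cO_A)=1$. We begin with the case in which $h$ jumps.

\begin{lemm}\label{jump}
If $h$ is not constant, there is a quotient $A\to B$ with $\dim B<\dim A$ such that
\begin{itemize}
\item[(a)] either $s(B)=s(A)$,
\item[(b)] or $s(B)=s(A)-1$ and $\dim B\leq\dim A-2$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $h_0<h_1$ be the two smallest values of $h$; thus $h_0\leq 1$. Fix $P$ with $h(P)=h_1$, and put
$$H=H^0(X,\omega_X\otimes f^*P),\qquad U=\{\alpha\in V\mid \lambda_\alpha=0\}.$$
Near $P$, the function $h$ takes only the values $h_0$ and $h_1$. Rescaling $\alpha$ does not change the image of $\lambda_\alpha$, so Theorem \ref{GL} gives
\begin{equation}\label{corank}
\dim\coker\lambda_\alpha=h_0\quad\text{for every }\alpha\in V\setminus U.
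\end{equation}

The same theorem shows that, in exponential coordinates around $P$, the proper analytic subset $S=\{h\geq h_1\}$ is the linear space $\overline U$. In particular $U\neq V$. As in \cite{GL}, it follows that $\exp\overline U$ is a subtorus. Indeed, its closure $G$ is a connected closed subgroup, and $P\otimes G\subset S$ by analytic continuation, so the Lie algebra of $G$ is $\overline U$. Let $A\to B$ be the quotient dual to this subtorus. Then $U=H^0(B,\Omega^1_B)$ and $\dim B<\dim A$.

For $x\in X$, let $N_x\subset V$ be the space of forms $\alpha$ such that $f^*\alpha$ vanishes at $x$, and let $H_x\subset H$ be the space of sections vanishing at $x$. For $x$ in a dense open set $X^0$, the space $H_x$ is a hyperplane, and
$$\dim N_x=s(A),\qquad \dim (N_x\cap U)=s(B).$$
The image $N'_x$ of $N_x$ in $V/U$ therefore has dimension $s(A)-s(B)$.

Suppose that (a) fails, so that $N_x'\neq0$. Take $x\in X^0$ and $\alpha\in N_x\setminus U$. Every wedge product with $f^*\alpha$ vanishes at $x$, so $\im\lambda_\alpha\subset H_x$. Since $h_0\leq 1$, equation \eqref{corank} forces
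\begin{equation}\label{image}
h_0=1\qquad\text{and}\qquad \im\lambda_\alpha=H_x .
\end{equation}
Thus the maps $\lambda_\alpha$, which depend linearly on $\alpha\in V/U$, have corank one for all nonzero $\alpha\in V/U$. They define a morphism from the lines of $V/U$ to the hyperplanes of $H$:
$$\gamma\colon \mathbb P(V/U)\longrightarrow \mathbb P(H^\vee),\qquad [\alpha]\longmapsto\im\lambda_\alpha .$$
By \eqref{image}, it sends $\mathbb P(N'_x)$ to the single point $H_x$.

If $\gamma$ were constant, $H_x$ would not depend on $x\in X^0$, and its elements would vanish identically. This is impossible, since $\dim H=h_1\geq2$. So $\gamma$ is not constant, and $\dim V/U\geq 2$. Moreover $\gamma$ is finite, because $\gamma^*\cO(1)$ is a positive power of $\cO(1)$. Hence $\mathbb P(N_x')$ is a point, that is, $s(A)-s(B)=1$. This is (b).
\end{proof}

For the case in which $h$ is constant we use the coherent sheaves
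$$\cF=f_*\omega_X\ \text{ on }A,\qquad \cG=R^np_{2*}\cP_X\ \text{ on }\PA .$$
The next lemma is a numerical form of Hacon's argument in \cite{H}.

\begin{lemm}\label{hilbert}
Let $L$ be an ample line bundle on $\PA$, and define the ample class $\ell\in H^2(A,\mathbb Q)$ by $\phi_L^*\ell=c_1(L)$. For every integer $m$,
$$\chi(\cG\otimes L^m)=\chi(L)\sum_{j=0}^g\frac{\ch_j(\cF)\cdot\ell^{g-j}}{(g-j)!}\,m^j .$$
\end{lemm}

\begin{proof}
Both sides are polynomials, so we may take $m\gg0$. Ample line bundles on $\PA$ have no higher cohomology. Hence $E=p_{1*}(\cP\otimes p_2^*L^m)$ is a vector bundle on $A$, and $\cP_X\otimes p_2^*L^m$ has direct image $f^*E$ and no higher direct images on $X$. Serre duality on $X$, the two Leray spectral sequences and Serre vanishing on $\PA$ give
$$h^0(A,\cF\otimes E^\vee)=h^n(X,f^*E)=h^n(X\times\PA,\cP_X\otimes p_2^*L^m)=\chi(\cG\otimes L^m).$$

Let $\phi=\phi_{L^m}=m\phi_L$. By (T2), $\phi^*E^\vee$ is a sum of $m^g\chi(L)$ copies of $L^m$. In particular $\ch(E^\vee)=m^g\chi(L)\,e^{\ell/m}$. The sheaf $\phi^*\cF$ is the direct image of the canonical bundle of the \'etale cover $X\times_A\PA$ of $X$. By Theorem \ref{Kollar}, applied to each component of this cover, $\phi^*(\cF\otimes E^\vee)$ has no higher cohomology. Neither does $\cF\otimes E^\vee$, which is a direct summand of $\phi_*\phi^*(\cF\otimes E^\vee)$. Riemann--Roch now gives
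$$h^0(A,\cF\otimes E^\vee)=m^g\chi(L)\int_A\ch(\cF)\,e^{\ell/m},$$
which is the required formula.
\end{proof}

For projective $X$, the following is usually deduced from generic vanishing and Fourier--Mukai inversion, as at the end of the proof of \cite[Proposition 3.4]{HP}.

\begin{lemm}\label{constant}
If $f$ is generating and $h$ is constant, then $f$ is surjective.
\end{lemm}

\begin{proof}
Here $h\equiv1$. By Grauert's theorem and Serre duality, $\cG$ is a line bundle with dual $p_{2*}(p_1^*\omega_X\otimes\cP_X^{-1})$. So there is a nonzero section
$$\sigma\in H^0(X\times\PA,\ p_1^*\omega_X\otimes\cP_X^{-1}\otimes p_2^*\cG).$$
For general $x\in X$, it restricts to a nonzero section of $\cG\otimes\cP_{f(x)}^{-1}$. These line bundles all have the same first Chern class. By (T1), they come from ample line bundles on one and the same quotient $\PA/K$. Thus $\cP_{f(x)}|_K\simeq\cG|_K$ for general $x$, and the surjective restriction homomorphism $A=\Pic^0(\PA)\to\Pic^0(K)$ is constant on $f(X)$. As $f$ is generating, $K=0$. Hence $\cG$ is ample.

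Lemma \ref{hilbert} with $L=\cG$ and $m=0$ now shows that $\ch_0(\cF)\neq0$. So $f_*\omega_X$ has positive rank, and $f$ is surjective.
\end{proof}

Lemmas \ref{jump} and \ref{constant} together give the inductive step.

\begin{prop}\label{step}
If $f$ is generating and not surjective, then $A$ has a quotient $B$ of smaller dimension which satisfies {\rm(a)} or {\rm(b)}. \qed
\end{prop}

\begin{coro}\label{chain}
If $f$ is generating, then $2\dim f(X)\geq\dim A$. If in addition $f$ is not surjective, then $s(A')=1$ for some quotient $A'$ of $A$.
\end{coro}

\begin{proof}
Repeated use of Proposition \ref{step} gives quotients $A=A_0\to A_1\to\dots\to A_k$ with $s(A_k)=0$. At each step, either $s$ is unchanged, or $s$ drops by one and the dimension drops by at least two. Hence $\dim A\geq 2s(A)$, which is the first assertion. Also $s$ takes every value between $s(A)$ and $0$, which gives the second.
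\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Corollary \ref{chain} for $f=a_X$. If $a_X$ is not surjective, the same corollary gives a quotient $A'$ of $A_X$ in which the image of $X$ is a prime divisor. By (T1), this divisor is the pull-back of an ample divisor $D$ on a quotient $B$ of $A'$. Then $B$ is an abelian variety and $X$ maps onto $D$. Since $X\to B$ is generating, $D$ is not a point, so $\dim B\geq2$. The converse was proved in the introduction.
\end{proof}

\section{Simple Albanese tori and theta divisors}

As in \cite[Section 4.1]{CJT}, we compare the Chern character of $\cF$ with the positivity of direct images. Here the Chern character comes from Lemma \ref{hilbert}. For positivity we use Fujita's theorem \cite{F}: if $u\colon Y\to C$ is a surjection from a compact K\"ahler manifold to a smooth curve, then $\deg u_*\omega_{Y/C}\geq0$. (Stein factorization and Riemann--Hurwitz reduce this to the case of connected fibers.)

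\begin{proof}[Proof of Theorem \ref{theta}]
Take $f=a_X$. The only proper quotient of $A$ is $0$, so Proposition \ref{step} gives $s(A)=1$ and $g\geq2$. The divisor $D$ is ample by (T1).

The proof of Lemma \ref{jump} shows that $h_0=1$. Its first two paragraphs apply at any point $P$ of $S=\{h>1\}$ near which $h|_S$ is constant, with $h(P)$ in place of $h_1$. Such points are dense in $S$, and they are isolated because $\PA$ is simple. So $S$ is finite, and $\cG$ agrees with the line bundle $L=\cG^{\vee\vee}$ outside a finite set. Away from this set we have the section $\sigma$ of Lemma \ref{constant}, and it extends by Hartogs' theorem, with $L$ in place of $\cG$. The argument given there shows that $L$ is ample.

Now $\chi(\cG\otimes L^m)$ differs from $(m+1)^g\chi(L)$ by a constant. Let $r$ be the rank of $\cF$ on $D$, so that $\ch_1(\cF)=rD$. The coefficients of $m$ and $m^2$ in Lemma \ref{hilbert} give
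\begin{equation}\label{coefficients}
rD\cdot\ell^{g-1}=g!=2\ch_2(\cF)\cdot\ell^{g-2}.
\end{equation}

Assume that $D$ is smooth in codimension one. Let $\Sigma\subset A$ be the intersection of $g-2$ general members of a very ample system whose class is a multiple of $\ell$. The curve $C=\Sigma\cap D$ and its preimage $X_C$ in $X$ are smooth. By adjunction and generic base change, $\cF|_\Sigma=f_*\omega_{X_C/C}\otimes\cO_C(C)$. Riemann--Roch for $C\subset\Sigma$ and Fujita's theorem yield
$$\ch_2(\cF)\cdot\Sigma=\deg f_*\omega_{X_C/C}+\tfrac r2\,C^2\ \geq\ \tfrac r2\,D^2\cdot\Sigma .$$
Put $d_i=D^i\cdot\ell^{g-i}>0$. With \eqref{coefficients}, this inequality says that $d_2\leq d_1$. The Khovanskii--Teissier inequalities $d_i^2\geq d_{i-1}d_{i+1}$ \cite[Section 1.6]{L} then give
$$g!\,h^0(A,\cO_A(D))=d_g\leq d_1=g!/r .$$
So $D$ is a theta divisor and $r=1$. The finite part of the Stein factorization of $X\to D$ has degree dividing $r$. Since $D$ is normal, it is an isomorphism.
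\end{proof}

\section{Fibrations over curves of genus two}

We now deduce Theorem \ref{curve} from Proposition \ref{step}. Cohomology has real coefficients. If $u\colon X\to Y$ is a morphism to a compact complex manifold, with image $D$, then
\begin{equation}\label{gysin}
u^*\eta=0\quad\Longrightarrow\quad\eta\cup[D]=0\qquad\text{for }\eta\in H^*(Y).
\end{equation}
This follows from the projection formula, since for a K\"ahler class $\kappa$ the class $u_*(\kappa^{n-\dim D})$ is a positive multiple of $[D]$.

\begin{proof}[Proof of Theorem \ref{curve}]
A fibration onto a curve $C$ of genus $2$ induces a surjection $A_X\to JC$. Then $H^2(JC)$ injects into $H^2(A_X)$, and $a_X^*$ kills the nonzero kernel of $H^2(JC)\to H^2(C)$.

Conversely, let $A$ be a quotient of $A_X$ of least dimension such that $f^*\xi=0$ for some nonzero $\xi\in H^2(A)$. By \eqref{gysin}, $f$ is not surjective. We may replace $X$ by a K\"ahler modification, since meromorphic maps to curves of positive genus are holomorphic.

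\smallskip\noindent{\bf Reduction to a divisor.}
Let $K\neq0$ be a subtorus and $B=A/K$. Let $W$ be a K\"ahler resolution of the image of $X$ in $B$, and put $Y=A\times_BW$. After a modification of $X$, the morphism $f$ lifts to $X\to Y$, with image $D$ of codimension $s(A)-s(B)$.

The map $H^i(B)\to H^i(W)$ is injective for $i\leq 2$, because $H^i(B)\to H^i(X)$ is; for $i=2$ this uses the minimality of $A$. As real tori $A\simeq K\times B$, so $Y$ is diffeomorphic to $K\times W$. By the K\"unneth formula, the pull-back $\eta\in H^2(Y)$ of $\xi$ is nonzero. Since $\eta\cup[D]=0$, we get $s(A)>s(B)$.

This holds for every $K\neq0$, so $f(X)$ is invariant under no nonzero subtorus. Now take the quotient $B$ of Proposition \ref{step}. Case (a) is excluded. Hence $D$ is a divisor and $\dim K\geq2$.

\smallskip\noindent{\bf Splitting the divisor.}
For $y\in Y$, let $\psi(y)$ be the pull-back of $\cO_Y(D)$ by the map $K\to Y$, $k\mapsto y+k$. This defines a $K$-equivariant morphism $\psi\colon Y\to\Pic^d(K)$, for a fixed class $d$. By (T1), the general fibers of $D\to W$ are invariant under the subtorus attached to $d$. So is $f(X)$. This subtorus is therefore zero, and $d$ is ample.

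Thus $K$ acts transitively on $\Pic^d(K)$ with finite stabilizers. If $W'$ is a connected component of a fiber $\psi^{-1}(M)$, then $W'$ is smooth and the action map $\mu\colon K\times W'\to Y$ is a finite \'etale cover. By the see-saw principle, $\mu^*\cO_Y(D)=M\boxtimes M'$ for a line bundle $M'$ on $W'$. Put $d'=c_1(M')$ and write
$$0\neq\mu^*\eta=\eta_{20}+\eta_{11}+\eta_{02},\qquad\eta_{ij}\in H^i(K)\otimes H^j(W').$$
The relation $\mu^*\eta\cup(d+d')=0$ gives
$$d\,\eta_{20}=0,\qquad d\,\eta_{11}=0,\qquad d\otimes\eta_{02}+\eta_{20}\otimes d'=0 .$$
By hard Lefschetz, multiplication by $d$ is injective on $H^i(K)$ for $i<\dim K$. Hence $\eta_{11}=0$. If $\eta_{20}$ vanished, so would $\eta_{02}$, and then $\mu^*\eta=0$. So $\eta_{20}\neq0$, and the first relation forces $\dim K=2$. As $d^2\neq0$, the classes $d$ and $\eta_{20}$ are independent, and the third relation gives $d'=0$.

\smallskip\noindent{\bf The curve.}
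The line bundle $M'$ has a nonzero section and zero Chern class on the K\"ahler manifold $W'$, so it is trivial. Hence $\mu^*D=\Gamma\times W'$ with $\Gamma\in|M|$. Up to translation, $\psi(D)$ is the image of the ample curve $\Gamma$ under an isogeny of abelian surfaces. It is therefore an irreducible ample curve, and has geometric genus at least $2$. The Stein factorization of $X\to\psi(D)$ is a fibration onto a smooth curve $C$ of genus at least $2$. Corollary \ref{chain}, applied to $X\to JC$, shows that the genus is exactly $2$.
\end{proof}

\begin{thebibliography}{PPS}

\bibitem[BL]{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[CJT]{CJT} J. Chen, Z. Jiang and Z. Tian, \emph{Irregular varieties with geometric genus one, theta divisors, and fake tori}, Adv. Math. 320 (2017), 361--390. Numbering follows arXiv:1604.07503.

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. 10 (1997), 243--258.

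\bibitem[FM]{FM} O. Fujino and S. Matsumura, \emph{Injectivity theorem for pseudo-effective line bundles and its applications}, Trans. Amer. Math. Soc. Ser. B 8 (2021), 849--884.

\bibitem[F]{F} T. Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan 30 (1978), 779--794.

\bibitem[GL]{GL} M. Green and R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. 4 (1991), 87--103.

\bibitem[H]{H} C. D. Hacon, \emph{A derived category approach to generic vanishing}, J. Reine Angew. Math. 575 (2004), 173--187.

\bibitem[HP]{HP} C. D. Hacon and R. Pardini, \emph{Birational characterization of products of curves of genus 2}, Math. Res. Lett. 12 (2005), 129--140.

\bibitem[Ka]{Ka} Y. Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. 43 (1981), 253--276.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. 123 (1986), 11--42.

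\bibitem[L]{L} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LP]{LP} R. Lazarsfeld and M. Popa, \emph{Derivative complex, BGG correspondence, and numerical inequalities for compact K\"ahler manifolds}, Invent. Math. 182 (2010), 605--633.

\bibitem[M]{M} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem[P]{P} G. Pareschi, \emph{Basic results on irregular varieties via Fourier--Mukai methods}, in Current developments in algebraic geometry, MSRI Publ. 59, Cambridge Univ. Press, 379--403.

\bibitem[PPS]{PPS} G. Pareschi, M. Popa and C. Schnell, \emph{Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds}, Geom. Topol. 21 (2017), 2419--2460.

\end{thebibliography}
\end{document}
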